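\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\p{\partial}
\def\const{\mathrm{const}}

\begin{document}

\title{Classification of nondegenerate integrable evolution equations of third order with a double pole in $v_{xxx}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify integrable equations $v_t=(f_1v_{xxx}+f_2)^{-2}+f_3$ up to contact transformations, under one open condition on $f_1,f_2$. They form four families, and each of them describes a motion of curves on a surface with a magnetic field. The genus two equations of Babela and Odesskii are a three-parameter part of the first family. The second family has seven essential parameters and reduces to the Calogero--Degasperis equation. We also prove, for the nonsingular Krichever--Novikov equation, the conjecture of Babela and Odesskii that their differential substitution is the general one.
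\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the classification of integrable equations
$$v_t=F(x,v,v_1,v_2,v_3),\qquad v_i=\p_x^iv .$$
The symmetry approach \cite{IS,MSS} allows three kinds of dependence on $v_3$. The function $F$ is linear in $v_3$, or it involves the square root of a polynomial in $v_3$ of degree at most two, or the equation is
\begin{equation}\label{class}
v_t=\frac1{(f_1v_3+f_2)^2}+f_3,\qquad f_i=f_i(x,v,v_1,v_2),\quad f_1\neq0 .
\end{equation}

Equations of the first kind were studied in \cite{MSS,HSS}, and the list for $F_{v_3}=1$ is derived in \cite{MS}. A subclass of the second kind was classified in \cite{H}. For (\ref{class}), to our knowledge, only particular families have been published. Euler and Euler \cite{EE} found four of them, rational in $v_2$ and free of $x$ and $v$, by prescribing the form of a recursion operator. Babela and Odesskii \cite{BO} used integrals on curves of genus two to construct a family which is transcendental in $v_2$, together with a second order substitution into the Krichever--Novikov equation. They conjectured that their substitution is the general one, apart from degenerate cases, and they left the classification of (\ref{class}) open.

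We solve this classification problem for \emph{nondegenerate} equations (\ref{class}), that is, when one explicit relative invariant of $f_1,f_2$ is not identically zero. No other assumption is made on the $f_i$, and they may depend on $x$. The answer consists of four families (Proposition 1), all reducible to semilinear equations (Proposition 2). It contains the family of \cite{BO}, a deformation of that family, and a seven-parameter family. The simplest members of the latter are obtained from the equations of \cite{BO} by dividing one term by four (Proposition 3). The conjecture of \cite{BO} is proved for a quartic with distinct roots (Proposition 4). Degenerate equations, such as $v_t=v_3^{-2}$, are not classified here.

The main step is to show that the integrability conditions turn the space of the variables $x,v,v_1,v_2$ into a one-dimensional extension of the unit tangent bundle of a surface. The equation becomes a motion of curves on this surface, which generalizes the mKdV motion of plane and spherical curves \cite{GP,DS}. To return to the variable $v$ one integrates the magnetic geodesic flow, and this is where the transcendental functions come from.

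The results are stated in Section 2 and proved in Section 3.

\section{Four families of integrable equations}

All functions are complex analytic, and all statements are local near a generic point. An equation is called \emph{integrable} if it has a formal recursion operator. This is a pseudodifferential series of order one, with coefficients depending on $x,v,v_1,\dots$, which commutes with the linearization $\p_t-F_*$. An infinite hierarchy of symmetries or of conservation laws implies this property \cite{IS,MSS}.

For equation (\ref{class}) the function $\rho=F_{v_3}^{-1/3}$ is affine in $v_3$. On the space $M$ with coordinates $x,v,v_1,v_2$ consider the frame
$$X=\frac1{\rho_{v_3}}\p_{v_2},\quad Y=\p_x+v_1\p_v+v_2\p_{v_1}-\frac{f_2}{f_1}\p_{v_2},\quad Z=[Y,X],\quad W=[Y,Z],$$
and write $[Y,W]=\alpha_0X+\alpha_1Y+\alpha_2Z+\alpha_3W$. The equation is called \emph{nondegenerate} if
$$\mathcal I=\alpha_2-\tfrac13Y(\alpha_3)+\tfrac29\alpha_3^2\not\equiv0 .$$

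Take a surface with metric $du\,dw/h(u,w)$. Its unit vectors are the pairs $(\dot u,\dot w)$ with $\dot u\dot w=h$, and its curvature is $K=2h(\ln h)_{uw}$. Put
$$\p_+=h\p_u,\quad \p_-=h\p_w,\quad \Delta=h_u^2-2hh_{uu},\quad \tilde\Delta=h_w^2-2hh_{ww}.$$
Choose $h$, a vector field $\xi=\xi^1\p_u+\xi^2\p_w$ and a function
\begin{equation}\label{b}
b=b_0(u,w)+\frac{r(w)}{\dot w^2}+\frac{\tilde r(u)}{\dot u^2}+\frac{\xi^1(u)}{2\dot u}+\frac{\xi^2(w)}{2\dot w}
\end{equation}
in one of the following four ways. A polynomial is called biquadratic if it has degree at most two in each variable.

\begin{itemize}
\item[\bf I.] $h$ is biquadratic, $(b_0,r,\tilde r)=\frac12(K,\Delta,\tilde\Delta)$ and $\xi=0$.
\item[\bf II.] $h$ is biquadratic, $(b_0,r,\tilde r)=\frac18(K,\Delta,\tilde\Delta)$ and $\xi=0$.
\item[\bf III.] $r=\tilde r$ and $\xi^1=\xi^2$ are constants, $h=1/\Lambda(s)$ and $b_0=2r\Lambda(s)$, where $u-w=\int ds/\Lambda(s)$ and $\Lambda^{(5)}-10r\Lambda'''+16r^2\Lambda'=0$.
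\item[\bf IV.] $h=1$, $b_0=0$, and $r,\tilde r,\xi^1,\xi^2$ are constants.
\end{itemize}

Next choose a \emph{magnetic field}, that is, any solution $m(u,w)$ of the linear system
\begin{equation}\label{m}
\p_+^2m=2rm,\qquad \p_-^2m=2\tilde rm,\qquad \xi(m)=0 .
\end{equation}
Let $A=A_1du+A_2dw$ be a $\xi$-invariant form with $2h(\p_wA_1-\p_uA_2)=m$, and put
\begin{equation}\label{R}
R=b-\dot u\,m_u+\dot w\,m_w+\tfrac12m^2+A(\xi)+c_0,\qquad c_0\in\mathbb C .
\end{equation}
Finally, let $S(u,w,v)$, $S_{uv}\ne0$, be a complete integral of the Hamilton--Jacobi equation $4h(S_u-A_1)(S_w-A_2)=1$. Define $u,w,\dot u,\dot w$ as functions of $v,v_1,v_2$ by
\begin{equation}\label{HJ}
S_v=-\frac1{v_1},\quad S_{vv}=\frac{v_2}{v_1^3},\quad S_u-A_1=\frac1{2\dot u},\quad S_w-A_2=\frac1{2\dot w},
\end{equation}
and consider the equation
\begin{equation}\label{main}
v_t=-\frac1{2\rho^2\rho_{v_3}}+Rv_1,\qquad \rho=1+D_xS-A_1D_xu-A_2D_xw .
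\end{equation}

{\bf Proposition 1.} An equation (\ref{class}) is nondegenerate and integrable if and only if it is contact equivalent to an equation (\ref{main}) from one of the families I--IV. Every equation of these families has the form (\ref{class}). A nondegenerate equation (\ref{class}) is integrable as soon as its first three canonical densities are conserved.

\medskip
{\bf Remark 1.} Equation (\ref{main}) does not contain $x$, so explicit dependence on $x$ is always removable. If $R$ is not constant, one can take $S=\int\big(A+\frac{du}{2\dot u}+\frac{dw}{2\dot w}\big)$, where the integral is computed on the level set $R=v$.

\medskip
{\bf Remark 2.} For any function $P$ we have $(\p_+^2-\frac14\Delta)(P/\sqrt h)=h^{3/2}P_{uu}$. Hence in family II the general magnetic field is
$$m=(c_1+c_2u+c_3w+c_4uw)/\sqrt h .$$
In family I one can take $m=c_1K$, by (\ref{b0}) below. The equation determines the metric, $b$ and $m$ up to an additive constant in $b$ and finitely many choices (Step 2 of Section 3). A generic biquadratic polynomial has three invariants under fractional linear changes of $u$ and $w$. So, not counting $c_0$, family II has seven essential parameters and family I has at least four.

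\medskip
{\bf Proposition 2.} The function $\rho$ is a conserved density of (\ref{main}). Take a suitable potential $y$ of it, $y_x=\rho$, as the new space variable. In family I the function $u$ satisfies the Krichever--Novikov equation \cite{KN}
\begin{equation}\label{KN}
u_t=u_{yyy}-\frac32\frac{u_{yy}^2}{u_y}+\frac{q(u)}{u_y}
\end{equation}
with $q=\frac32\tilde\Delta$. Members of family II with constant $K$ also belong to family I. For the other members of family II, and in family III, there are a function $\theta(u,w)$ and a polynomial $q(\theta)$ of degree at most four such that
\begin{equation}\label{CD}
\theta_t=\theta_{yyy}-\frac32\,\frac{\theta_y(\theta_{yy}-2q')^2}{\theta_y^2-4q}-2q''\theta_y .
\end{equation}
In family IV the function $U=\ln\dot u$ satisfies
\begin{equation}\label{eCD}
U_t=U_{yyy}-\tfrac12U_y^3-3(re^{2U}+\tilde re^{-2U})U_y .
\end{equation}

{\bf Remark 3.} Equations (\ref{KN}), (\ref{CD}), (\ref{eCD}) are known to be integrable. They are (2.24), (2.25), (2.13) in \cite{MS}, and the last two are the Calogero--Degasperis equations \cite{CD}. In family I the relation $u_yw_y=h(u,w)$ is Adler's B\"acklund transformation \cite{A}.

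\medskip
Now let $\Pi(p)=cp^4+\dots$ be a polynomial of degree four. Put
$$G(v,v_1,v_2)=\sum_{i=1}^2\int^{p_i}\sqrt{\frac{p-v}{\Pi(p)}}\,dp,$$
where the lower limits are fixed and $p_1,p_2$ are found from
\begin{equation}\label{inv}
\sum_{i=1}^2\int^{p_i}\!\frac{dp}{\sqrt{(p-v)\Pi(p)}}=\frac2{v_1},\qquad
\sum_{i=1}^2\int^{p_i}\!\frac{dp}{(p-v)\sqrt{(p-v)\Pi(p)}}=-\frac{4v_2}{v_1^3}.
\end{equation}

{\bf Proposition 3.} The equation
\begin{equation}\label{g2}
v_t=-\frac1{2(1+D_xG)^2G_{v_2}}+R(v)v_1
\end{equation}
is integrable if and only if $R=-\frac c2v+c_0$ or $R=-\frac c8v+c_0$. These two equations lie in families I and II respectively, with $m=0$, and they are not contact equivalent.

\medskip
{\bf Remark 4.} The first choice is the equation of \cite{BO}. Let $h_0$ be the constant called $h$ there and let $q$ be the quartic used there, with $q(h_0)\neq0$. Take $\Pi(p)=p^4q(h_0-1/p)$, and use $h_0-1/p$ as the integration variable and $h_0-1/v$ as the unknown. Then (\ref{inv}), $G$ and $-cv/2$ become the inversion problem, the function $G$ and, up to an additive constant, the function $R$ of \cite{BO}.

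\medskip
{\bf Proposition 4.} Suppose that a substitution
$$\bar t=a^3t,\quad y=a\big(x+G(v,v_1,v_2)\big),\quad u=Q(v,v_1,v_2)$$
with arbitrary functions $G,Q$, where $G_{v_2}\ne0$ and $Q\ne\const$, maps an equation $v_t=F(v,v_1,v_2,v_3)$ to (\ref{KN}), written with time $\bar t$. Suppose that $q$ has four distinct roots on the projective line. Then the equation and the substitution are those of \cite{BO}, up to a contact transformation commuting with $\p_x$, a fractional linear change of $u$, and the choice of $a$.

\section{Proofs}

Steps 1--5 show that a nondegenerate equation satisfying the first three integrability conditions is on our list. Steps 6 and 7 prove Proposition 2 and deduce integrability from it. Step 8 proves Propositions 3 and 4.

\medskip
{\bf Step 1. The first integrability conditions.} Nondegeneracy is not used in this step. Replace $Y$ by $fY$, where $3Y(f)=-\alpha_3f$, and redefine $Z=[Y,X]$ and $W=[Y,Z]$. Then
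\begin{gather*}
[Y,W]=\alpha X+\zeta Y+\varepsilon Z,\qquad [X,Z]=\mu X+\nu Y+\tau Z,\\
[X,W]=(Y\mu)X+(Y\nu)Y+(\mu+Y\tau)Z+\tau W,
\end{gather*}
with $\varepsilon=f^2\mathcal I$. The second relation holds because $X,Y,Z$ span the kernel of $dv-v_1dx$, which $X$ preserves. The third is the Jacobi identity $[X,W]=[Y,[X,Z]]$.

Put $D=\rho^{-1}D_x$ and $k=1/(f\rho)$. On functions on $M$ we have $D=X+kY$. We use $k$ and $k_j=D^jk$ as coordinates in place of $v_3,v_4,\dots$, and write $\sim$ for equality modulo $\mathrm{Im}\,D$. An element of $\mathrm{Im}\,D$ which is free of $k_2,k_3,\dots$ is affine in $k_1$. If it is also free of $k_1$, it is the derivative of a function on $M$, and so it is affine in $k$.

A \emph{variation} is a derivation $\delta$ with $[D,\delta]=\ell D$, that is, an evolutionary vector field plus a multiple of $D$. Choose this multiple so that $\delta=\phi W+nZ+n'Y$ on functions on $M$. Then $\phi$ is $\rho_{v_3}f^{-2}$ times the characteristic of the evolutionary field. The four components of $[D,\delta]=\ell D$ are
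\begin{equation}\label{var}
\begin{aligned}
&D\phi+\tau\phi+kn=0, && n'=Dn+\tau n+(\mu+Y\tau+\varepsilon k)\phi,\\
&\ell=\mu n+(Y\mu+\alpha k)\phi,\quad && \delta k=Dn'+\nu n+(Y\nu+\zeta k)\phi-k\ell .
\end{aligned}
\end{equation}
Let $V_0$ be the variation with characteristic $F$, and denote its $\phi,n,\ell$ by $\Phi,N,L$. With $R=\rho_{v_3}f^{-2}f_3$ and $\chi=XR+\tau R$ we get
$$\Phi=-\tfrac12k^2+R,\qquad N=k_1+\tfrac12\tau k-YR-\chi/k .$$

The first integrability condition says that $\rho$ is conserved, that is, $L\sim0$. The expression $L-D(\mu k)$ is free of $k_1$, and its highest terms are $-\frac12\alpha k^3-\frac32(Y\mu)k^2$. Hence $\alpha=Y\mu=0$ and
$$L=\mu N=-D\sigma,$$
where $\sigma+\mu k$ is a function on $M$. The derivation $V=V_0+\sigma D$ commutes with $D$. In the variables $y,t$ we have $D=\p_y$ and $V=\p_t$.

Conjugate $\p_t-F_*$ by the operator that takes the characteristic of $\delta$ to $n$. The result is $V-\mathcal L$, where $(V-\mathcal L)n$ is the $Z$-component of $[V,\delta]$. Here $\phi=-(D+\tau)^{-1}kn$ has order $-1$ in $n$. Up to terms of order $\le0$ we have $\mathcal Ln=\delta N+\sigma Dn+\varepsilon\Phi n'$ and $\delta k_1=D\delta k$, while (\ref{var}) gives
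$$\delta k=D^2n+\tau Dn+(X\tau+\nu-2\mu k-\varepsilon k^2)n+\dots$$
So $\mathcal L=D^3+a_2D^2+a_1D+\dots$ with $a_2=\frac32\tau+\chi/k^2$ and, when $\chi=0$,
\begin{equation}\label{a1}
a_1=\varepsilon(\Phi-k^2)-2\mu k+\nu-Y^2R+\sigma+2X\tau+\tfrac32kY\tau+\tfrac12\tau^2 .
\end{equation}
The second and third integrability conditions say that $a_2$ and $a_1-\frac13a_2^2$ are conserved by $V$. Indeed, up to constant factors and $\mathrm{Im}\,D$, these are the logarithmic residue and the residue of $\mathcal L^{1/3}$, whose classes do not change under conjugation \cite{MSS}.

We now argue as in \cite[Lemma 1]{MS}. Let $H$ depend on $k$ and on a point of $M$. By (\ref{var}), modulo $\mathrm{Im}\,D$ and terms affine in $k_1$,
\begin{align*}
VH&\equiv(\tau H_k+YH-DH_k)\,DN\\
&\equiv\tfrac12H_{kkk}k_1^3+\big(\tfrac32(X+kY)H_{kk}-a_2H_{kk}\big)k_1^2 .
\end{align*}
If $H$ is conserved, both coefficients vanish. For $H=a_2$ this gives $\chi=0$. For $H=a_1-\frac13a_2^2$ we then have $H_{kk}=-3\varepsilon$, and therefore $Y\varepsilon=0$ and $X\varepsilon=\tau\varepsilon$.

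\medskip
{\bf Step 2. The surface.} Let $\varepsilon\ne0$. Since $Y\varepsilon=0$, we may replace $f$ by $f\varepsilon^{-1/2}$. Then $\varepsilon=1$, hence $\tau=0$ and $XR=0$. The frame is now fixed up to the sign of $Y$ and the choice of the cube root in $\rho$. Modulo $Y$,
$$[Z,W]=[Y,[X,W]]-[X,[Y,W]]\equiv\mu(W-X)+\zeta Z .$$
The $W$-component of the identity $[Y,[Z,W]]=[Z,[Y,W]]$ reads $\zeta=-\zeta$, so $\zeta=0$.

Put $m=\mu$ and $B=X-W-mY$. Then $[Y,B]=0$, and $[X,B]$ is a multiple of $Y$. Thus $B$ preserves $\langle X,Y\rangle$. It therefore preserves $\langle X,Y,Z\rangle$ and the Cauchy characteristic $\langle X\rangle$ of the latter. Hence $[X,B]=0$. So $B$ commutes with the whole frame, and $Bm=0$.

Following \cite{GK}, put $\eta_\pm=\frac12(W\pm Z)$. With $K=\nu+m^2+Zm$ the commutation relations become
\begin{equation}\label{comm}
[Y,\eta_\pm]=\pm\eta_\pm,\qquad[\eta_+,\eta_-]=-\tfrac12(KY+mB).
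\end{equation}
Let $u$ and $w$ be first integrals of the integrable distributions $\langle\eta_-,Y,B\rangle$ and $\langle\eta_+,Y,B\rangle$. Put $\dot u=\eta_+u$ and $\dot w=\eta_-w$. By (\ref{comm}), $h=\dot u\dot w$ depends on $u,w$ only, and $\eta_-\dot u=\eta_+\dot w=0$. Let $\omega$ be the form that equals $1$ on $B$ and vanishes on $\eta_\pm,Y$. Since $B$ and $Y$ lie in the kernel of $d\omega$, we have $\omega=dz-A$ for a form $A$ in $u,w$. In the coordinates $u,w,\dot u,z$,
\begin{equation}\label{frame}
\eta_+=\dot u(\p_u+A_1\p_z)+\frac{h_u}h\dot u^2\p_{\dot u},\quad\eta_-=\dot w(\p_w+A_2\p_z),\quad Y=\dot u\p_{\dot u},\quad B=\p_z .
\end{equation}
Now (\ref{comm}) gives $K=2h(\ln h)_{uw}$ and $m=2h(\p_wA_1-\p_uA_2)$, as in Section 2.

Put $\hat W=W+B$, $\kappa=k+m$ and $\kappa_j=D^j\kappa$, so that $D=\hat W+\kappa Y$. The function $g=\Phi+\sigma$ has the form $b-\frac12\kappa^2$, where $b$ is a function on $M$. It satisfies $Dg=-kN-mN=-\kappa N$. From this and (\ref{var}) we obtain
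\begin{equation}\label{flow}
\hat Wb=0,\qquad N=\kappa_1-Yb,\qquad V=gD+NZ+(DN)Y-\Phi B .
\end{equation}
This is a motion of curves with arc length $y$ and curvature $\kappa$. Put $\beta=Zm-m\kappa-\sigma$, which is a function on $M$. The definition of $b$ and the relation $D\sigma=-mN$ become
\begin{equation}\label{beta}
R=b-Zm+\tfrac12m^2+\beta,\qquad D\beta=WZm-mYb .
\end{equation}
Formula (\ref{a1}) becomes
$$a_1=-\tfrac32\kappa^2+K+\hat b,\qquad\hat b=b-Y^2b .$$
The free constant in $\sigma$ allows us to add any constant to $b$.

\medskip
{\bf Step 3. Return to the variables $x,v$.} Take any $h$ and $A$, the frame (\ref{frame}), and $X=W+B+mY$. The distribution $\langle X,Y\rangle$ is the common kernel of the forms
$$\vartheta=A+\frac{du}{2\dot u}+\frac{dw}{2\dot w}-dz,\qquad\dot w\,du-\dot u\,dw,$$
and $\vartheta(Z)=0$, $\vartheta(W)=1$. Define $v,v_1,v_2$ by (\ref{HJ}) and put $x=z-S$. The $v$-derivative of the Hamilton--Jacobi equation gives $S_{uv}\dot u+S_{wv}\dot w=0$. So the Jacobian of $(S_v,S_{vv})$ with respect to $(u,w)$ equals $-S_{uv}^2\,\p_v(\dot u/\dot w)\neq0$, and $x,v,v_1,v_2$ are coordinates.

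In these coordinates $\vartheta=(dv-v_1dx)/v_1$. The second form is proportional to
$$S_{uv}du+S_{wv}dw=(v_1dv_1-v_2dv)/v_1^3 .$$
Thus $\langle X,Y\rangle$ is the standard distribution on the space of 2-jets. Two coordinate systems with this property differ by a contact transformation. In the new coordinates $\rho=\omega(D_x)$ and $F=v_1\Phi$, which is (\ref{main}).

Conversely, let $R$ be any function with $XR=0$. The field $X$ is characteristic, so it is proportional to $\p_{v_2}$. Also $\omega(X)=1$ and $\omega(Y)=0$. Hence (\ref{main}) has the form (\ref{class}), its frame is the given one, and $\varepsilon=1$. If $\hat Wb=0$ and (\ref{beta}) holds, then $XR=0$ and $mN=D(m\kappa-Zm+\beta)$. So $\rho$ is conserved and the flow is (\ref{flow}).

Since $X$ lies in the kernel of $d\vartheta$, the form in Remark 1 is closed on the level sets of a $z$-independent integral $R$ of $X$. This justifies that remark.

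\medskip
{\bf Step 4. The rest of the third condition.} From $[D,V]=0$ we get $(V-gD)\kappa=D^2N+(K-\kappa^2)N$. Integration by parts gives
$$Va_1\sim N\big(-3\kappa_2+\tfrac32\kappa^3+E_1\kappa+E_0\big)-\Phi B\hat b,$$
where $E_1=\hat b-Y^2\hat b-2K$ and $E_0=Z(K+\hat b)-\hat WY\hat b$. We substitute $N=\kappa_1-Yb$, use $DYb=\kappa Y^2b-Zb$, and integrate by parts again:
\begin{equation}\label{Va}
Va_1\sim-\tfrac12\kappa^2DP_1-\kappa DP_0-(Yb)\big(\tfrac32\kappa^3+E_1\kappa+E_0\big)-\Phi B\hat b,
\end{equation}
where $P_1=E_1-3Y^2b$ and $P_0=E_0+3Zb$. The right-hand side must be affine in $\kappa$.

The coefficient of $\kappa^3$ gives $Y(Y^2-1)(Y^2-4)b=0$. Say that a function has \emph{weight} $j$ if $Y$ multiplies it by $j$. Then $b=b_{-2}+\dots+b_2$, where $b_j$ has weight $j$, and $\hat Wb=0$ means that
$$\eta_+b_{j-1}+\eta_-b_{j+1}+Bb_j=0 .$$
Every formula below has a mirror image, obtained by interchanging $u$ and $w$ and reversing the weights. We have $\hat b=b_0-3b_2-3b_{-2}$ and
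$$P_1=4b_0-2K-3b,\qquad P_0=Z(K+4b_0+3b_1+3b_{-1})+6\hat W(b_2-b_{-2}).$$
The coefficient of $\kappa^2$ gives $\frac12\hat WP_1+YP_0-\frac12B\hat b=0$. The components of weights $0,1,2$ of the left-hand side are $\frac32Bb_0$, $-6Bb_1$ and $\frac{15}2Bb_2$. Hence $Bb=0$.

So $b$ is an integral of the geodesic flow. Since $\eta_\pm b_{\pm1}=\eta_\pm b_{\pm2}=0$, it has the form (\ref{b}), and $\xi$ is a Killing field. The remaining relation is $\eta_+b_0=-\eta_-b_2$. We write it in coordinates, and we also apply $\eta_+$ to it and use (\ref{comm}):
\begin{equation}\label{b0}
\p_ub_0=-h\,\p_w(r/h^2),\qquad\p_+^2b_0=rK .
\end{equation}
Here we used that $\eta_+^j=\dot w^{-j}\p_+^j$ on functions of $u,w$.

By (\ref{flow}), the terms $b_{\pm1}$ add $\xi^1$ to $Vu$ and $\xi^2$ to $Vw$. So they add the prolongation of $\xi$ to $V$, and they add $\xi(\hat b)$ to $Va_1$. To compute the other terms, let $b$ stand for its even part until the end of this step, and put
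$$\psi=K-2b_0,\qquad\lambda=\eta_+\eta_-\psi .$$
Then $Zb=2Zb_0$, $P_0=Z\psi$, $E_0=Z(\psi-6b_0)$ and $E_1=9b-2\psi-12b_0$. Also $\kappa Yb=Db$ and $DW^2\psi=W^3\psi+2\kappa WZ\psi$. So (\ref{Va}) reduces to
$$Va_1\sim\tfrac12W^3\psi-b\,W(2\psi+12b_0)-(Yb)\,Z(\psi-6b_0)+\xi(\hat b).$$
This must equal $\hat W\Omega$ for a function $\Omega(u,w,z)$, so its components of weights $\pm3$ and $\pm2$ vanish:
\begin{equation}\label{third}
\p_+^3\psi=8r\,\p_+\psi,\qquad\p_-^3\psi=8\tilde r\,\p_-\psi,\qquad\xi(b_{\pm2})=0 .
\end{equation}
By (\ref{comm}) and $b_2\eta_-b_0=-\eta_+(b_2b_{-2})$, the component of weight $1$ is
$$\eta_+\big(\tfrac32\lambda-6b_0^2+24b_2b_{-2}\big)+\tfrac14(K-8b_0)\,\eta_+\psi .$$
If $\xi=0$, the component of weight $0$ gives $B\Omega=0$. Then the form $(K-8b_0)d\psi$ is exact, that is,
\begin{equation}\label{dep}
d\psi\wedge db_0=0 .
\end{equation}

{\bf Step 5. Solution of the conditions.} First suppose that $\Lambda=1/h$ depends only on $u-w$ and that $r=\tilde r$ is constant. Put $ds=\Lambda\,d(u-w)$. On functions of $s$ we have $\p_\pm=\pm d/ds$. Moreover $K=2\Lambda_{ss}$, and $b_0=2r\Lambda+\const$ by (\ref{b0}). So (\ref{third}) becomes $\p_s(\p_s^2-8r)(\p_s^2-2r)\Lambda=0$, which is the equation of family III.

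\smallskip
\emph{Case 1: $\xi\neq0$.} If $\xi$ is null, we may take $\xi=\p_w$ and $h=1$. Then $r$ is constant, $\p_ub_0=0$ and $\p_wb_0=-\tilde r'(u)$. Now (\ref{third}) gives $\tilde r\tilde r'=0$, and we are in family IV.

If $\xi$ is not null, we may take $\xi=\p_u+\p_w$. Then $\Lambda=1/h$ depends on $u-w$, the functions $r,\tilde r$ are constant, and $db_0=2\Lambda_u(r\,du-\tilde r\,dw)$. For $r=\tilde r$ we get family III. For $r\ne\tilde r$ this form is closed only if $\Lambda_u$ is constant. If this constant were nonzero, $\p_+^3\psi$ and $\p_+\psi$ would be rational functions with poles of orders $9$ and $5$ along $\Lambda=0$, contrary to (\ref{third}). So $\Lambda$ is constant, and we are in family IV.

\smallskip
\emph{Case 2: $\xi=0$ and $b_0-\epsilon K$ is constant for $\epsilon=\frac12$ or $\frac18$.} For every $h$ we have the identity
\begin{equation}\label{Ku}
\p_uK=-h\,\p_w(\Delta/h^2).
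\end{equation}
Comparing it with (\ref{b0}), we see that $(\epsilon\Delta-r)/h^2$ depends only on $u$. A change $u=U(\bar u)$ multiplies this function by $U'^2$ and adds $2\epsilon$ times the Schwarzian derivative of $U$. So we can achieve $r=\epsilon\Delta$, and this fixes $u$ up to a fractional linear map. Then $0=\p_u\Delta=-2hh_{uuu}$. Doing the same with $w$, we get family I or II.

\smallskip
\emph{Case 3: $\xi=0$ and neither $\psi$ nor $K-8b_0$ is constant.} We may assume that $\psi_u\ne0$. By (\ref{dep}), $b_0$ is a function of $\psi$. Integrating (\ref{third}) twice gives
$$(\p_+\psi)^2=8r(w)\psi^2+r_1(w)\psi+r_2(w).$$
For each $w$ the right-hand side is a polynomial in $\psi$. If $\psi_w\neq0$, then $(\p_-\psi)^2$ likewise gives a polynomial in $\psi$ for each $u$. Let $\mathcal V$ be the linear span of all these polynomials. By the second formula in (\ref{b0}), every $\mathcal Q\in\mathcal V$ satisfies
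\begin{equation}\label{ode}
16b_0''\mathcal Q+8b_0'\mathcal Q'=(\psi+2b_0)\mathcal Q''.
\end{equation}

We claim that $\dim\mathcal V=1$. Otherwise $\mathcal V$ contains $1$ or some $\psi-\psi_0$. In the first case $b_0''=0$. In the second case $b_0=C\sqrt{\psi-\psi_0}+\const$, and $\mathcal V$ contains a nonzero element $C_1(\psi-\psi_0)^2+C_2$. For this element (\ref{ode}) gives $C_1=0$ and $CC_2=0$, so $C=0$. In both cases $b_0'$ is constant.

If $\mathcal V$ contains a polynomial of degree two, then (\ref{ode}) gives $b_0'=\frac16$. Then $K-8b_0$ is constant, which is excluded. So $\mathcal V=\langle1,\psi\rangle$ and $b_0'=0$. By (\ref{b0}), $r=\tilde r=0$, and we may take $b=0$ and $\psi=K$.

To exclude this last possibility, write $K_\pm=\eta_\pm K$. Applying $\eta_-$ to $\eta_+^3K=0$ and using (\ref{comm}), we get
\begin{equation}\label{lam}
\eta_+^2\lambda=-\tfrac12K_+^2-\tfrac32K\,\eta_+K_+ .
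\end{equation}
Applying $\eta_-$ once more, we get
$$\eta_+\big(\eta_-\eta_+\lambda+\tfrac32K_+K_-+2K\lambda+\tfrac14K^3\big)=\tfrac52\lambda K_+ .$$
This relation and its mirror image show that $\lambda\,dK$ is exact, so $\lambda=\lambda(K)$. Now (\ref{lam}) says that $(2\lambda''+1)\mathcal Q+(\lambda'+\frac32K)\mathcal Q'=0$ for all $\mathcal Q\in\mathcal V$. Taking $\mathcal Q=1$ and $\mathcal Q=K$ gives $\lambda''=-\frac12$ and $\lambda'=-\frac32K$, a contradiction. The claim is proved.

Let $\mathcal Q$ span $\mathcal V$, and put $s=\int d\psi/\sqrt{\mathcal Q}$. After a change of $w$ we have $hs_u=1$ and $r=\mathcal Q''/16$. If $\psi_w=0$, then $h=h(u)$, so $K=0$ and $\p_ub_0=0$, contrary to $\psi_u\neq0$. Hence $\psi_w\ne0$, and after a change of $u$ we also have $hs_w=-1$ and $\tilde r=r$. Thus $s$ and $h$ depend only on $u-w$, and we are in family III.

\smallskip
It remains to solve (\ref{beta}). The coefficient of $\kappa$ and the component of weight $0$ give $Y\beta=B\beta=0$. The components of weights $\pm2$ are the first two equations (\ref{m}). The components of weights $\pm1$ say that $d\beta=-\iota_\xi dA$, which is solvable exactly when $\xi(m)=0$. We can then make $A$ invariant under $\xi$ by adding a function of $u,w$ to $z$, and $\beta=A(\xi)+c_0$. This gives (\ref{R}). By Step 3 the equation is equivalent to (\ref{main}).

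\medskip
{\bf Step 6. Proof of Proposition 2.} The data I--IV satisfy $Wb=0$; for I and II this follows from (\ref{Ku}). They also satisfy (\ref{beta}). By Step 3, equation (\ref{main}) is a nondegenerate equation (\ref{class}) with the flow (\ref{flow}).

We have $u_y=\dot u$, $\kappa=u_{yy}/u_y-u_yh_u/h$ and $u_t=\dot u(\kappa_1-\frac12\kappa^2+b-Yb)$. Therefore
\begin{equation}\label{ut}
u_t=u_{yyy}-\frac32\frac{u_{yy}^2}{u_y}+\frac{3\tilde r}{u_y}+\frac{\Delta-2r}{2h^2}u_y^3-\frac\psi2u_y+\xi^1 .
\end{equation}
In family I this is (\ref{KN}). In family IV its $y$-derivative gives (\ref{eCD}). If $K$ is constant in family II, then so is $\psi$, and Case 2 places the data in family I. For the remaining data we use the following statement.

\medskip
{\bf Lemma.} Let $\theta(u,w)$ satisfy $\xi(\theta)=0$, and put $\theta_\pm=\eta_\pm\theta$. Suppose that $K-8b_0$ is a function of $\theta$ and that
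\begin{equation}\label{hyp}
\theta_+\theta_-=q(\theta)\ne0,\qquad b_{\pm2}=\frac32\Big(\frac{\eta_\pm\theta_\pm}{\theta_\pm}\Big)^2-\frac{\eta_\pm^2\theta_\pm}{\theta_\pm}.
\end{equation}
Then $\theta$ satisfies (\ref{CD}) after a constant is added to $b$.

\smallskip
\emph{Proof.} Define $\gamma(u,w)$ by $\eta_+\eta_-\theta=q'-q\gamma$. Then (\ref{hyp}) gives
\begin{equation}\label{gam}
\eta_\pm\theta_\pm=\gamma\theta_\pm^2,\qquad b_{\pm2}=-\theta_\pm\big(\eta_\pm\gamma+\tfrac12\gamma^2\theta_\pm\big).
\end{equation}
Put $e=\theta_+-\theta_-$ and $\varkappa=\kappa+\gamma e$. Then $\theta_y=\theta_++\theta_-$ and $D\theta_\pm=\pm\varkappa\theta_\pm+q'$. Hence
$$e^2=\theta_y^2-4q,\quad De=\varkappa\theta_y,\quad\theta_{yy}=\varkappa e+2q',\quad\theta_{yyy}=eD\varkappa+(\varkappa^2+2q'')\theta_y .$$
In $\theta_t=g\theta_y+Ne$ we may take $b$ even, since $\xi(\theta)=0$. Substituting $\kappa=\varkappa-\gamma e$ and then using (\ref{gam}), we find
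\begin{align*}
\theta_t&=eD\varkappa-\tfrac12\varkappa^2\theta_y-e^2\big(W\gamma+\tfrac12\gamma^2\theta_y\big)+b\theta_y-eYb\\
&=\theta_{yyy}-\tfrac32\varkappa^2\theta_y-2q''\theta_y+I\theta_y,
\qquad I=b_0+b_2\frac{\theta_-}{\theta_+}+b_{-2}\frac{\theta_+}{\theta_-}.
\end{align*}
It remains to show that $I$ is constant. Put $T_\pm=\theta_\pm^{-1}\eta_\pm$ and $T=T_+-T_-$, so that $T\theta=0$. From $Wb=0$ and (\ref{gam}) we get
$$T_\pm I=\pm T(b_0+q\gamma^2-q'\gamma).$$
The relation $[\eta_+,\eta_-]\theta_+=-\frac12K\theta_+$ reads
$$3(q\gamma^2-q'\gamma)=b_0-I-\tfrac12K-q''.$$
Together these give $5T_\pm I=\mp\frac12T(K-8b_0)=0$. \hfill$\square$

\medskip
In family III take $\theta=e^{\sqrt{2r}\,s}$ if $r\ne0$, and $\theta=s$ if $r=0$. The hypotheses of the lemma hold with $q=-\Lambda\theta_s^2$. The equation for $\Lambda$ says precisely that $q$ is a polynomial in $\theta$ of degree at most four.

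Now take family II with nonconstant $K$. We first note that $\Delta\ne0$. Otherwise $h=C(w)l^2$, where $l$ is a polynomial affine in $u$. Then either $l$ is free of $w$, or $C$ is constant and $l$ is affine in $w$ too. In both cases $K$ is constant. Similarly $\tilde\Delta\neq0$.

The polynomial $h$ is a quadratic form in $1,u,w,uw$, defined modulo the nondegenerate form $1\cdot uw-u\cdot w$. Choosing a degenerate representative, we write $h=l_1^2-4l_0l_2$, where the $l_i$ are affine in each of $u,w$. Define $\theta$ by
$$\mathcal F(u,w,\theta)=l_2\theta^2+l_1\theta+l_0=0 .$$
Then $h=\mathcal F_\theta^2$, so
$$\theta_+\theta_-=\mathcal F_u\mathcal F_w-\mathcal F\mathcal F_{uw},\qquad\p_+\theta=\mathcal F\mathcal F_{u\theta}-\mathcal F_u\mathcal F_\theta .$$
The first right-hand side is free of $u,w$, and is a polynomial $q(\theta)$ of degree at most four. It is nonzero: if, say, $\theta_u=0$, then $h$ is the square of a function affine in $u$, and $\Delta=0$.

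The second right-hand side is free of $u$, and is a polynomial $\Gamma(\theta,w)$ of degree at most two in $\theta$. Writing $\mathcal F=u\mathcal F_1+\mathcal F_0$, we find that $\Gamma_\theta^2-2\Gamma\Gamma_{\theta\theta}$ and $\Delta/4$ are both four times the resultant of the quadratic polynomials $\mathcal F_1,\mathcal F_0$ in $\theta$. Since $\p_+=\Gamma\p_\theta$ at fixed $w$, we obtain
$$\frac32\Big(\frac{\p_+^2\theta}{\p_+\theta}\Big)^2-\frac{\p_+^3\theta}{\p_+\theta}=\frac12\Gamma_\theta^2-\Gamma\Gamma_{\theta\theta}=\frac\Delta8=r .$$
So the lemma applies. Adding a constant to $b$ amounts to adding a multiple of $t$ to $y$, and Proposition 2 follows.

\medskip
{\bf Step 7. End of the proof of Proposition 1.} Let $U$ be the function given by Proposition 2, and let $U_t=\mathcal K$ be its equation. For a variation $\delta$, the variation at fixed $y$ is $\delta-(D^{-1}\ell)D$, and it commutes with $D$. Its value on $U$ is the result of applying a pseudodifferential operator $\mathcal J$ to the characteristic of $\delta$. By (\ref{var}), $\mathcal J\ne0$, because $YU\ne0$ or $ZU\ne0$. Linearizing the identity $VU=\mathcal K$ gives
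\begin{equation}\label{int}
(V-\mathcal K_*)\,\mathcal J=\mathcal J\,(\p_t-F_*).
\end{equation}
If $\mathcal T$ is a formal recursion operator of $U_t=\mathcal K$, then $\mathcal J^{-1}\mathcal T\mathcal J$ is one for (\ref{main}). Steps 1--5 used only three integrability conditions, so Proposition 1 is proved.

\medskip
{\bf Step 8. Proofs of Propositions 3 and 4.} The Liouville metric
$$(p_1-p_2)\Big(\frac{dp_1^2}{\Pi_1(p_1)}-\frac{dp_2^2}{\Pi_2(p_2)}\Big)$$
has curvature given by
\begin{equation}\label{KL}
4(p_1-p_2)^3K=2(\Pi_1-\Pi_2)-(p_1-p_2)(\Pi_1'+\Pi_2').
\end{equation}
For $\Pi_1=\Pi_2=\Pi$ this gives $K=-\frac c2(p_1+p_2)+\const$. This metric has no Killing fields, because $|dK|^2$ is proportional to $(\Pi(p_1)-\Pi(p_2))/(p_1-p_2)$ and so is functionally independent of $K$.

The sum of integrals defining $G$ is a complete integral $S$ for this metric with $A=0$, and (\ref{inv}) is the first half of (\ref{HJ}). By Step 3, equation (\ref{g2}) is nondegenerate, with $m=0$ and $b=R(v)$. Put $\cosh^2\Theta=(p_1-v)/(p_1-p_2)$. Then $\Theta$ is the hyperbolic angle of the unit vector $\mathrm{grad}\,S$, so $Y=\pm\p_\Theta$, and
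$$v=\tfrac12(p_1+p_2)-\tfrac12(p_1-p_2)\cosh2\Theta .$$

If (\ref{g2}) is integrable, then $R(v)$ contains only the weights $-2,\dots,2$. So it is an algebraic function of $v$ of at most linear growth, which can be singular only at $v=p_1,p_2$. As $p_1,p_2$ are arbitrary, $R=-\epsilon cv+c_0$ for some constant $\epsilon$. For such $R$ we have $b_0=\epsilon K+\const$. If $\epsilon=\frac12$ or $\frac18$, Case 2 gives family I or II. For any other $\epsilon$, integrability would lead by Case 3 to a metric with a Killing field. Finally, $\epsilon=db_0/dK$ is a contact invariant. This proves Proposition 3.

\smallskip
In Proposition 4 we may take $a=1$ after rescaling $q$. Relation (\ref{int}) holds with $\mathcal J=Q_*-u_yG_*$, which is nonzero because $Q$ is not constant. Its leading terms give $F_{v_3}=(D_xy)^{-3}$. So the equation is integrable and has the form (\ref{class}), with $\rho=D_xy$. We have $Xy=1$ and $Yy=Zy=Wy=0$, hence $\mu=0$.

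Comparing the third canonical densities of the two equations gives
$$-\frac32\frac{u_{yy}^2}{u_y^2}-\frac q{u_y^2}\sim-\frac32\varepsilon k^2+(\text{terms affine in }k).$$
The left-hand side cannot contain $k_1^2$, so $Yu=0$. Then $u_y=Xu$, $u_{yy}=X^2u+kZu$ and $\varepsilon=(Zu/Xu)^2$. If $Zu=0$, then $Wu=0$ and $u$ is a function of $y$. This is impossible, because $Q$ is nonconstant and free of $x$.

So the equation is nondegenerate, and we may normalize $Y$ by $Zu=Xu$. Applying $Y$ gives $Wu=Zu$. Hence $Bu=\eta_-u=0$, so $u$ is a null coordinate as in Step 2, and $z=y$. Comparing (\ref{ut}) with (\ref{KN}) gives
$$\psi=0,\qquad\xi^1=0,\qquad2r=\Delta,\qquad3\tilde r=q .$$
By Case 2, $h$ becomes biquadratic, with $\frac32\tilde\Delta=q$, after a change of $w$ alone. Since $q$ is not a square, the mirror image of (\ref{Ku}) shows that $K$ is not constant. In particular $r\neq0$, by Step 6.

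The metric has no Killing fields. Indeed, a Killing field preserves $K$, hence $b_0$, hence $b_{\pm2}$ by (\ref{b0}). Its flow preserves the relation $2r=\Delta$, so it acts on $u$ by fractional linear maps. These maps fix the four roots of $q$ and are therefore trivial. So the field is null, and a nonzero null Killing field forces $K=0$. It follows that $\xi=0$. The symmetry $\p_x$ commutes with the frame, so it projects to a Killing field, which is zero. Since $\p_xy=1$, we get $\p_x=B$.

Now use null coordinates $s_1\pm s_2$ in which $r=\tilde r=1$. By (\ref{b0}), the metric is $(p_1-p_2)(ds_1^2-ds_2^2)$ with $p_i=p_i(s_i)$, and $K=2b_0=-4(p_1+p_2)+\const$. Neither $p_i$ is constant, as there are no Killing fields. So (\ref{KL}) holds with $\Pi_i=(dp_i/ds_i)^2$. Differentiating (\ref{KL}) twice in $p_1$ shows that $\Pi_1$ is a polynomial $\Pi$ of degree four. Then (\ref{KL}) is polynomial in $p_1$, and setting $p_1=p_2$ gives $\Pi_2=\Pi$.

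By Step 3, a contact transformation commuting with $\p_x=B$ takes the equation to (\ref{g2}) with $R=-\frac c2v+c_0$, and takes $y$ to $x+G$ with the function $G$ of (\ref{g2}). The coordinate $u$ is a function of
$$s_1+s_2=\int^{p_1}\frac{dp}{\sqrt{\Pi(p)}}+\int^{p_2}\frac{dp}{\sqrt{\Pi(p)}} .$$
The function $Q$ of \cite{BO} is by definition a function of the same sum, and it satisfies an equation (\ref{KN}) by \cite[Proposition 2]{BO}. By (\ref{ut}), the relation $2r=\Delta$ holds in both coordinates, so they differ by a fractional linear map. The constant $c_0$ is fixed by the absence of a term $\const\cdot u_y$ in (\ref{KN}). This proves Proposition 4.

\end{document}
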